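\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\title[Supports of ACM curves]{Projective curves and the set-theoretic arithmetically Cohen-Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

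\begin{abstract}
The support of an arithmetically Cohen-Macaulay (ACM) curve is connected. We study the converse in characteristic zero. We prove that a smooth connected curve in $\PP^n$, $n\ge 4$, is the support of an ACM curve in the same $\PP^n$, unless possibly it lies on a cone or a tangent surface whose general ruling meets it in at least $n$ points. There is no exception, and no restriction on the singularities, for integral curves contained in a hyperplane. In particular, every integral space curve supports an ACM curve in $\PP^4$. The ACM curves are constructed on surfaces obtained by bending the rulings of a cone whose vertex lies on the given curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset \PP^n$ be a reduced curve. In general $C$ is not arithmetically Cohen-Macaulay (ACM), and it is natural to ask whether this is the fault of the set or only of its scheme structure. We call $C$ {\em set-theoretically ACM} if it is the support of an ACM curve in $\PP^n$. By a theorem of Hartshorne \cite{H62}, such a curve is connected. The purpose of this paper is to show that, in codimension at least three, there is no further obstruction for nearly all smooth curves and for a large class of singular ones.

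The ACM property of a reduced curve is delicate. Favacchio and Migliore \cite{FM} study it for finite subsets of $\PP^a\times\PP^b$, regarded as unions of lines in $\PP^{a+b+1}$. They show that it can be lost and regained repeatedly as components are added, and this was the starting point of the present work. Here we keep the set fixed and add nilpotents instead.

The question of which varieties support a Cohen-Macaulay scheme was posed by Singh and Walther \cite{SW}; see also \cite{BE}. They proved that in characteristic zero the Segre product of a smooth plane cubic with $\PP^1$ supports no ACM scheme, and Varbaro \cite{V} extended this considerably. These obstructions concern varieties of dimension at least two. For curves the question is tied to the classical problem of whether every connected projective curve is a set-theoretic complete intersection (see \cite{HP} for its history), because a curve that is not set-theoretically ACM would be a counterexample. In positive characteristic, Hartshorne \cite{H79} and Ferrand \cite{Fe} used Frobenius powers to put complete intersection structures on certain space curves that are not ACM. In characteristic zero, the earlier positive results that we know concern special families of curves.

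Our main result is Theorem \ref{thm:smooth}. {\em A smooth connected curve $C\subset\PP^n$, $n\ge4$, is set-theoretically ACM, unless possibly $C$ is nondegenerate and lies on a cone or a tangent surface whose general ruling meets $C$ in at least $n$ points.} There is no hypothesis on the degree, the genus or the Hartshorne-Rao module. The ideal that we produce is homogeneous and lies in the original polynomial ring. This is stronger than the notion in \cite{SW}, which allows any ideal of the local ring at the vertex.

We also prove that every integral curve in a hyperplane of $\PP^n$ is set-theoretically ACM in $\PP^n$, whatever its singularities (Theorem \ref{thm:hyperplane}). Thus one extra variable is enough for every integral curve. Together these results cover all smooth connected curves in Segre-embedded multiprojective spaces other than $\PP^1\times\PP^1$ (Corollary \ref{cor:segre}). We do not settle the question in $\PP^3$, nor for reducible curves, and we do not produce complete intersections.

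In Section \ref{sec:cones} we give the basic construction. Projection from a point of the curve is a classical tool in this subject; see \cite{Kn} and \cite[Example 5.3(c)]{HP}. We use it as follows. The coordinate ring of a cone has depth at least two, however bad its base is. If the vertex lies on $C$ and the projection embeds $C$, then the ideal of a large multiple of $C$ on the cone has depth three. That multiple is therefore ACM.

This argument breaks down when the vertex lies on a trisecant line, and for some curves every point does. In Section \ref{sec:main} we replace the rulings by plane curves of the form $u^e=\gamma v+\text{constant}$, which separate the points of a trisecant. The main task is to do this without losing depth two.

\section{Preliminaries}\label{sec:prelim}

We work over an algebraically closed field $k$ of characteristic zero. Let $R$ be the coordinate ring of $\PP^n$. A graded ring means a finitely generated $\mathbb N$-graded $k$-algebra $S$ with $S_0=k$, not necessarily generated in degree one. Its irrelevant ideal is $S_+$.

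\begin{definition}
A reduced curve $C\subset\PP^n$ is {\em set-theoretically ACM} if there is a homogeneous ideal $J\subset R$ such that $\sqrt J=I_C$ and $R/J$ is Cohen-Macaulay.
\end{definition}

Since $\dim R/J=2$, the last condition says that $\depth R/J\ge2$. Such an ideal is saturated, so it is the ideal of an ACM curve supported on $C$.

Depth is always taken with respect to the irrelevant ideal, and the zero module has infinite depth. We use the following standard facts about finitely generated graded modules (see \cite[Chapter 1]{BH}). Depth is unchanged by restriction of scalars along a finite graded homomorphism. For an indeterminate $v$ we have $\depth M[v]=\depth M+1$. Finally, an exact sequence $0\to M'\to M\to M''\to0$ gives
\begin{align}
\depth M'&\ge\min\{\depth M,\ \depth M''+1\},\label{eq:sub}\\
\depth M''&\ge\min\{\depth M,\ \depth M'-1\}.\label{eq:quot}
\end{align}

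We also use a consequence of Nakayama's lemma. Let $X\to Y$ be a finite surjective morphism of integral schemes over $k$, and suppose that its fiber over a closed point $y$ is one reduced point. Then it is an isomorphism over a neighborhood of $y$.

\begin{notation}\label{notation}
Let $C\subset\PP^n$ be an integral curve, not a line, and let $p$ be a smooth point of $C$. Choose coordinates so that
\[
R=k[x_0,\dots,x_{n-2},u,v],\qquad p=(0:\dots:0:1).
\]
We write $x$ for $x_0,\dots,x_{n-2}$, and use the same letters for their classes in $R/I_C$. The classes of $u$ and $v$ are denoted by $a$ and $b$. Set
\[
A=k[x]\ \subseteq\ A_1=A[a]\ \subseteq\ A_1[b]=R/I_C,
\]
where $A$ is the subalgebra generated by the classes of the $x_i$. Let $K$ be the fraction field of $R/I_C$.

Projection from $p$ extends to a finite morphism $\pi:C\to C_1\subset\PP^{n-1}$, and $A_1$ is the coordinate ring of its image $C_1$. The point $p'=\pi(p)$ corresponds to the tangent line at $p$. When $\pi$ is birational, $A_1$ has fraction field $K$. In that case $\Theta\subset C_1$ denotes the finite complement of the largest open set over which $\pi$ is an isomorphism.
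\end{notation}

\begin{lemma}\label{lem:b}
Assume that $\pi$ is birational. Let $y\in C_1$, and let $\ell\in A_1$ be a linear form with $\ell(y)\neq0$.
\begin{itemize}
\item[(i)] The rational function $b/\ell$ on $C$ is regular at each point of $\pi^{-1}(y)$ other than $p$. If $y=p'$, it has a simple pole at $p$.
\item[(ii)] If $y\notin\Theta\cup\{p'\}$, then $b/\ell\in\OO_{C_1,y}$.
\end{itemize}
\end{lemma}

\begin{proof}
The form $\ell$ defines a hyperplane of $\PP^n$ that passes through $p$ and does not contain the line corresponding to $y$. So it meets that line only at $p$. If $y=p'$, the hyperplane is transversal to $C$ at $p$, while $v$ does not vanish at $p$. This proves (i), and (ii) follows.
\end{proof}

\section{Bent cones and the ACM property}\label{sec:cones}

We begin with the algebraic consequence of placing the vertex on the curve.

\begin{definition}
Let $S$ be a graded domain of dimension two, and let $b$ be a homogeneous fraction of degree one. We say that $b$ has a {\em single pole} on $S$ if there is a homogeneous prime $\fp$ of height one such that
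\begin{itemize}
\item[(i)] $S_\fp$ is a discrete valuation ring and $b\notin S_\fp$;
\item[(ii)] $b\in S_\fq$ for every other homogeneous prime $\fq$ of height one.
\end{itemize}
In this case we set $\mu=-\ord_\fp(b)>0$, and we write $\fg_N$ for the symbolic power $\fp^{(N\mu)}$.
\end{definition}

\begin{lemma}\label{lem:deep}
Assume that $b$ has a single pole on $S$, and let $c$ be an integer. For all $N\gg0$ we have $\depth\fg_N=2$ and
\[
\fg_N\,b^i\subseteq S_{\ge c}\qquad\text{for }0\le i\le N.
\]
\end{lemma}

\begin{proof}
For a nonzero homogeneous ideal $\mathfrak a\subseteq S$, let $\widetilde{\mathfrak a}$ be the set of fractions $h$ such that $S_+^jh\subseteq\mathfrak a$ for some $j$. It is a graded module, and $\widetilde{\mathfrak a}/\mathfrak a\cong H^1_{S_+}(\mathfrak a)$. Since $S_+$ has height two, $\widetilde S$ lies in the normalization of $S$. Hence $\widetilde S$ is finitely generated and $\widetilde S/S$ has finite length. After increasing $c$ we may assume that $\widetilde S_{\ge c}=S_{\ge c}$.

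Set $G_N=\{h\in\widetilde S\mid \ord_\fp(h)\ge N\mu\}$. These graded modules decrease with $N$ and have zero intersection. The space $\widetilde S_{<c}$ is finite-dimensional, so $G_N\subseteq\widetilde S_{\ge c}=S_{\ge c}$ for $N\gg0$. For such $N$ we have $G_N=\fg_N$. Moreover $\widetilde{\fg_N}\subseteq G_N$, because $S_+\not\subseteq\fp$. Thus $H^1_{S_+}(\fg_N)=0$, and $\fg_N$ has depth two.

Now let $g\in\fg_N$ be homogeneous and let $0\le i\le N$. The fraction $gb^i$ lies in $S_\fq$ for every homogeneous prime $\fq$ of height one, including $\fp$. Its ideal of denominators is nonzero and homogeneous, so it contains a power of $S_+$. Hence $gb^i\in\widetilde S$. Since its degree is at least $c$, it lies in $S_{\ge c}$.
\end{proof}

We return to Notation \ref{notation} and introduce the surfaces on which the ACM curves will lie.

\begin{definition}\label{def:bent}
Let $S$ be a graded ring with $A_1\subseteq S\subseteq R/I_C$ and with fraction field $K$. Let $e\ge1$, and let $\gamma\in S_+$ be homogeneous of degree $e-1$ (so $\gamma=0$ if $e=1$). Assume that $f:=\gamma b$ belongs to $S$. The {\em bent cone} attached to these data is the graded ring
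\[
D=S[u,v]/(F),\qquad F=(u-a)^e-\gamma v+f=(u-a)^e-\gamma(v-b),
\]
where $u$ and $v$ are indeterminates of degree one. We denote by $\varphi:R\to D$ the homomorphism sending $x_i,u,v$ to the elements with the same names.
\end{definition}

For $S=A_1$ and $e=1$ we get $D=A_1[v]$, the coordinate ring of the cone over $C$ with vertex $p$. For $e>1$ and $\gamma\ne0$, the line joining $p$ to a general point of $C$ is replaced by a plane curve of degree $e$ through these two points.

\begin{theorem}\label{thm:criterion}
Let $D$ be a bent cone. Assume that
\begin{itemize}
\item[(a)] $b$ has a single pole on $S$;
\item[(b)] $D$ is a finite $R$-module, and $v$ is a nonzerodivisor on $D/\varphi(R)$;
\item[(c)] $S_{\ge c}D\subseteq\varphi(R)$ for some $c$.
\end{itemize}
Then $C$ is set-theoretically ACM.
\end{theorem}

\begin{proof}
Choose $N\ge1$ as in Lemma \ref{lem:deep}, for the integer $c$ in (c). Expanding the binomial, we see that $\fg_N(v-b)^N\subseteq S_{\ge c}[v]$. Let $M$ be the ideal of $D$ generated by these polynomials. By (c) it is contained in $\varphi(R)$, so it is also an ideal of that ring. Set
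\[
J=\varphi^{-1}(M),\qquad\text{so that}\qquad R/J\cong\varphi(R)/M.
\]

We first show that $\depth R/J\ge2$. Since $F$ is monic in $u$, the ring $D$ is free of rank $e$ over $S[v]$. As $S$ is a domain of positive dimension, this gives $\depth D\ge2$. By (b) and \eqref{eq:sub} we get $\depth\varphi(R)\ge2$.

The ring $D$ embeds in $D\otimes_SK$, which is free over $K[v]$, and $v-b$ is a nonzerodivisor there. Hence multiplication by $(v-b)^N$ is an isomorphism of $D$-modules from $\fg_ND$ onto $M$, up to a shift in degree. As an $S[v]$-module, $\fg_ND$ is a direct sum of $e$ shifted copies of $\fg_N[v]$. Therefore $\depth M=3$, by Lemma \ref{lem:deep}. Now \eqref{eq:quot} gives $\depth R/J\ge2$.

It remains to show that $\sqrt J=I_C$. Let $P$ be the kernel of the $S$-algebra homomorphism $D\to K$ given by $u\mapsto a$ and $v\mapsto b$. Then $\varphi^{-1}(P)=I_C$ and $M\subseteq P$. So it suffices to prove that every homogeneous prime $Q$ of $D$ containing $M$ also contains $P$. Put $\fq=Q\cap S$ and $D_\fq=D\otimes_SS_\fq$. There are three cases.

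\begin{itemize}
\item Suppose that $\fq$ is neither $\fp$ nor $S_+$. Then $b\in S_\fq$ and $\fg_NS_\fq=S_\fq$. So $QD_\fq$ contains $v-b$, and by the equation $F=0$ it also contains $u-a$. These two elements generate $PD_\fq$. Hence $P\subseteq Q$.

\item Suppose that $\fq=\fp$. Then $\fg_NS_\fp=b^{-N}S_\fp$, so $QD_\fp$ contains $v/b-1$. It also contains $1/b\in\fp S_\fp$, and hence it contains $1$. So this case does not occur.

\item Suppose that $\fq=S_+$. Since $F\equiv u^e$ modulo $S_+$, we have $(S_+,u)D\subseteq Q$. The ideal $P$ is generated by $u-a$ and by the homogeneous polynomials $h\in S[v]$ with $h(b)=0$. The coefficient of $v^{\deg h}$ in such an $h$ is a scalar. It must be zero, for otherwise $b$ would be integral over $S$ and would lie in $S_\fp$. All other coefficients lie in $S_+$. Thus $P\subseteq(S_+,u)D\subseteq Q$.
\end{itemize}

Therefore $\sqrt M=P$, and $\sqrt J=I_C$.
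\end{proof}

Conditions (b) and (c) are automatic when $\varphi$ is surjective. The simplest instance is the ordinary cone.

\begin{corollary}\label{cor:cone}
If the projection from some smooth point of an integral curve $C$ is an embedding, then $C$ is set-theoretically ACM.
\end{corollary}

\begin{proof}
Take $S=A_1$, $e=1$ and $\gamma=0$. Then $\varphi$ is surjective. By Lemma \ref{lem:b}, $b$ has a single pole on $S$, at the prime of $p'$.
\end{proof}

\begin{example}
Let $C\subset\PP^4$ be the smooth rational curve parametrized by
\[
(x_0,x_1,x_2,a,b)=(s^7,\ s^6t,\ s^2t^5,\ st^6,\ t^7).
\]
It is not linearly normal, so it is not ACM. Its projection from $p$ is the smooth sextic $(s^6:s^5t:st^5:t^6)$. For $S=A_1$ we have
\[
\widetilde S_j=s^j\,k[s,t]_{6j},\qquad \dim_kS_j=\min\{(j+1)^2,\,6j+1\}.
\]
So in the proof of Lemma \ref{lem:deep} we can take $c=4$ and any $N\ge19$. For $N=24$ we have $\fg_N=x_0^4\widetilde S$. The resulting ACM curve has degree $168=24\cdot7$ and $h$-vector
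\[
(1,3,5,7,9,\underbrace{6,\dots,6}_{23},5).
\]
\end{example}

\section{Set-theoretically ACM curves in $\PP^n$, $n\ge4$}\label{sec:main}

Throughout this section $n\ge4$. If $\pi$ identifies two points of $C\setminus\{p\}$, then $b$ is not regular on $C_1$ at their common image, and the ordinary cone does not satisfy condition (a) of Theorem \ref{thm:criterion}. The remedy is to adjoin $f=\gamma b$ to $A_1$, where $\gamma$ does not vanish on $\Theta$. This makes $b$ regular over $\Theta$. It requires no new variable, because on the bent cone
\begin{equation}\label{eq:f}
f=\gamma v-(u-a)^e.
\end{equation}
We first treat the case $a=0$, where the right-hand side comes from $R$.

\begin{theorem}\label{thm:hyperplane}
Every integral curve $C$ contained in a hyperplane of $\PP^n$ is set-theoretically ACM in $\PP^n$.
\end{theorem}

\begin{proof}
Plane curves are ACM, so assume that $C$ is not planar. By the trisecant lemma \cite[Chapter III, \S1]{ACGH}, the projection from a general point $p\in C$ is birational. Choose the coordinates so that the hyperplane is $u=0$ and so that $x_0$ vanishes at no point of $\Theta\cup\{p'\}$. Then $a=0$ and $A_1=A$. We take
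\[
e=2,\qquad \gamma=x_0,\qquad f=x_0b,\qquad S=A[f].
\]
By \eqref{eq:f}, $\varphi$ is surjective. So we only have to prove that $b$ has a single pole on $S$. We will show that the pole is at $\fp=(x)S$.

By Lemma \ref{lem:b}, $x_0^2/f=x_0/b$ is a local parameter of $C$ at $p$. All the $x_i$ vanish at $p$. Hence $x_i/x_0\in\OO_{C,p}$, and every function $x_ix_j/f$ vanishes at $p$.

No power of $f$ lies in $\fp$. Indeed, suppose that $f^m\in\fp$. For reasons of degree, $f^m$ is then a linear combination of monomials in $x$ and $f$, each having positive even degree in $x$. Dividing by $f^m$ and evaluating at $p$ gives $1=0$. Thus $S/\fp=k[f]$, and $\fp$ is a prime of height one.

The quadrics $x_ix_j$ and $f$ define a nonconstant, hence finite, morphism $\theta$ from $C$ to a projective space. At $\theta(p)$ all coordinates vanish except $f$. At every other point of $C$ some $x_i$ is nonzero. Since $x_0^2/f$ is a local parameter, the fiber over $\theta(p)$ is the reduced point $p$. Therefore
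\[
\OO_{C,p}=\OO_{\theta(C),\theta(p)}\subseteq S_\fp.
\]
In particular $x_i/x_0\in S_\fp$ for all $i$, so $\fp S_\fp$ is generated by $x_0$. Hence $S_\fp$ is a discrete valuation ring, and it does not contain $b=f/x_0$.

Finally, let $\fq\neq\fp$ be a homogeneous prime of height one. If $x_0\notin\fq$, then $b=f/x_0\in S_\fq$. If $x_0\in\fq$, then $\fq\cap A$ is neither $0$ nor $A_+$, so it is the prime of a point $y\in C_1$ with $x_0(y)=0$. This point lies outside $\Theta\cup\{p'\}$, and $b\in S_\fq$ by Lemma \ref{lem:b}.
\end{proof}

For a nondegenerate curve, $a$ need not lie in $\varphi(R)$, and we must control the cokernel of $\varphi$. We do so by choosing $\gamma$ in the conductor of $A_1$ into $A$. The next definition ensures that such a $\gamma$ can still be nonzero on $\Theta$.

\begin{definition}
A smooth point $p$ of an integral curve $C\subset\PP^n$ is {\em good} if
\begin{itemize}
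\item[(i)] $\pi:C\to C_1$ is an isomorphism over a neighborhood of $p'$;
\item[(ii)] every Zariski tangent space of $C_1$ has dimension at most $n-2$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:good}
Every integral curve in $\PP^n$ with a good point is set-theoretically ACM.
\end{theorem}

\begin{proof}
Let $p$ be a good point. Then $\pi$ is birational and $p'\notin\Theta$.

\medskip
\noindent{\em Step 1: the choice of the bent cone.}
In $\PP^{n-1}$, consider the embedded tangent spaces of $C_1$ and the cones over $C_1$ with vertex in $\Theta\cup\{p'\}$. The tangent lines at smooth points and these finitely many cones sweep out a set of dimension at most $2\le n-2$. The finitely many remaining tangent spaces have dimension at most $n-2$. So we can choose a point $o$ outside all of them.

Projection from $o$ gives a finite unramified morphism $\sigma:C_1\to C_2\subset\PP^{n-2}$. Its fiber through each point of $\Theta\cup\{p'\}$ is that point alone, with reduced structure. Hence $\sigma$ is an isomorphism over a neighborhood of $\sigma(\Theta\cup\{p'\})$. Choose the coordinates so that $o$ is defined by $x=0$. Then $A$ is the coordinate ring of $C_2$, and $A_1$ is finite over $A$.

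The conductor $A:A_1$ is a nonzero homogeneous ideal of $A$ with no zero on $\sigma(\Theta)$. Also $\sigma(p')\notin\sigma(\Theta)$. By homogeneous prime avoidance there is a nonzero form $\gamma\in A$, of some degree $e-1\ge1$, such that
\begin{equation}\label{eq:gamma}
\gamma A_1\subseteq A,\qquad \gamma(p')=0,\qquad \gamma(y)\neq0\ \text{ for all }y\in\Theta.
\end{equation}
Set $f=\gamma b$ and $S=A_1[f]$, and let $D$ be the corresponding bent cone. We verify the three hypotheses of Theorem \ref{thm:criterion}.

\medskip
\noindent{\em Step 2: condition} (a).
Let $\ell\in A_1$ be a nonzero linear form. By Lemma \ref{lem:b}, the function $f/\ell^e=(\gamma/\ell^{e-1})(b/\ell)$ is regular on $\pi^{-1}(C_1\setminus V(\ell))$, since the simple pole at $p$ is cancelled by the zero of $\gamma$. So $f$ belongs to $\bigoplus_{j\ge0}H^0(C,\pi^*\OO_{C_1}(j))$, which is finite over $A_1$. Hence $S$ is finite over $A_1$, and therefore over $A$.

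It follows that a homogeneous prime $\fq\subset S$ of height one lies over the prime of a point $y\in C_1$. If $y\in\Theta$, then $\gamma\notin\fq$ and $b=f/\gamma\in S_\fq$. If $y\notin\Theta\cup\{p'\}$, then $b\in S_\fq$ by Lemma \ref{lem:b}. The localization of $A_1$ at the prime of $p'$ is a discrete valuation ring of $K$, so it contains $S$. Thus exactly one prime $\fp$ lies over $p'$, and $S_\fp$ is that valuation ring. By Lemma \ref{lem:b} it does not contain $b$. So $b$ has a single pole on $S$.

\medskip
\noindent{\em Step 3: condition} (b).
Let $w$ be an indeterminate of degree $e$, and let $\mathfrak k$ be the kernel of the surjection $A_1[w]\to S$ with $w\mapsto f$. Eliminating $w$ by \eqref{eq:f}, we obtain
\[
D=A_1[u,v]/\mathfrak K,\qquad
\mathfrak K=\bigl(\,h(\gamma v-(u-a)^e)\ \big|\ h\in\mathfrak k\,\bigr).
\]
In particular $D$ is finite over $R$, and
\[
E:=D/\varphi(R)=A_1[u,v]\big/\bigl(A[u,v]+\mathfrak K\bigr).
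\]
Let $\mathfrak K_0$ be the ideal of $A_1[u]$ generated by the elements $h(-(u-a)^e)$ with $h\in\mathfrak k$. The ideals $\mathfrak K$ and $\mathfrak K_0[v]$ agree modulo the ideal $\gamma A_1[u,v]$. By \eqref{eq:gamma}, this last ideal is contained in $A[u,v]$. Consequently
\[
A[u,v]+\mathfrak K=A[u,v]+\mathfrak K_0[v],
\]
and so
\[
E\cong\Bigl(A_1[u]\big/\bigl(A[u]+\mathfrak K_0\bigr)\Bigr)[v].
\]
Hence $v$ is a nonzerodivisor on $E$.

\medskip
\noindent{\em Step 4: condition} (c).
We claim that $E$ is supported on $x=0$. Let $z=(\xi,u_0,v_0)\in k^{n+1}$ with $\xi\neq0$. By Nakayama's lemma it suffices to show that the algebra $D\otimes_Rk(z)$ is $k$ or $0$. It is $0$ unless $\xi\in\Spec A$, so let $\fm_\xi\subset A$ be the maximal ideal of $\xi$. By Step 3, the algebra is a quotient of $A_1/\fm_\xi A_1$.

If $\gamma(\xi)\neq0$, or if $\xi$ represents $\sigma(p')$, then $A$ and $A_1$ agree after localizing at $\fm_\xi$. In this case $A_1/\fm_\xi A_1=k$ and we are done.

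Otherwise $\gamma(\xi)=0$, and all points of $C_1$ over $[\xi]$ lie outside $\Theta\cup\{p'\}$. By Lemma \ref{lem:b}, $b$ belongs to the semilocal ring $A_1\otimes_AA_{\fm_\xi}$. This ring therefore contains $S$, and $f=\gamma b$ is zero in its quotient by $\fm_\xi$. It follows that
\[
D\otimes_Rk(z)=(A_1/\fm_\xi A_1)\big/\bigl((u_0-a)^e\bigr).
\]
Since $\sigma$ is unramified, $A_1/\fm_\xi A_1$ is a reduced finite $k$-algebra. It is generated by $a$, so it is a product of copies of $k$ in which $a$ takes distinct values. At most one factor survives in the quotient. This proves the claim.

Thus $(x)^iD\subseteq\varphi(R)$ for some $i$. Since $S$ is finite over $A$, we have $S_{\ge c}\subseteq(x)^iS$ for $c\gg0$. This gives (c), and Theorem \ref{thm:criterion} applies.
\end{proof}

It remains to find good points on smooth curves. Consider an irreducible one-dimensional family of lines, locally spanned by vectors $P(t)$ and $Q(t)$. The family is {\em developable} if $P,Q,P',Q'$ are everywhere linearly dependent. It is classical that the lines of such a family are the rulings of a cone or the tangent lines of a curve (see \cite[\S2]{GH}).

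We will use the following theorem of Kaji \cite{Ka}: in characteristic zero, the general tangent line of a smooth connected nonplanar curve does not meet the curve again.

\begin{lemma}\label{lem:developable}
Let $C\subset\PP^n$ be a smooth connected nondegenerate curve with no good point. Then there is a developable family of lines whose general member meets $C$ in at least $n$ distinct points.
\end{lemma}

\begin{proof}
By the trisecant lemma, the lines meeting $C$ in at least three distinct points form a constructible set of dimension at most one. After discarding finitely many of them, we are left with a smooth curve $W$ in the Grassmannian, possibly empty or disconnected, with two properties. First, the reduced incidence curve $\{(L,q)\mid L\in W,\ q\in L\cap C\}$ is finite and \'etale over $W$. Second, $P,Q,P',Q'$ are everywhere independent on each component of $W$ that is not developable.

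By Kaji's theorem, only finitely many tangent lines of $C$ meet $C$ again. Choose $p\in C$ that is not a flex and lies neither on one of these tangent lines nor on a discarded line. Then $\pi$ is unramified, and its fiber over $p'$ is the reduced point $p$. In particular $\pi$ is birational, and $p$ satisfies the first condition for a good point.

Since $p$ is not good, $C_1$ has a point $y$ of embedding dimension $n-1\ge3$. Write $\pi^{-1}(y)=\{q_1,\dots,q_m\}$. The curve $C_1$ has $m$ smooth branches at $y$, so its multiplicity there is $m$. The embedding dimension of a one-dimensional Cohen-Macaulay local ring is at most its multiplicity, so $m\ge n-1$. The line $L$ through $p,q_1,\dots,q_m$ therefore belongs to $W$. All lines in its component of $W$ meet $C$ in $m+1\ge n$ points. We show that this component is developable.

Suppose that it is not, and let $t$ be a formal parameter of $W$ at $L$. By \'etaleness, the points $p,q_1,\dots,q_m$ extend to formal arcs on $C$ lying on the moving line. Represent the first two arcs by $P(t),Q(t)\in k[[t]]^{n+1}$. Then the arc through $q_i$ is represented by
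\[
Q(t)+\lambda_i(t)P(t),\qquad \lambda_i\in k[[t]].
\]
The vectors $P(0),Q(0),P'(0),Q'(0)$ are independent. So each of these arcs has nonzero derivative in $\PP^n$, and it parametrizes the formal branch of $C$ at $q_i$.

Denote reduction modulo $P(0)$ by a bar. Then $\overline P(t)=tP_1(t)$ with $P_1(0)=\overline{P'(0)}$. The formal map
\[
(t,\tau)\longmapsto\bigl[\,\overline Q(t)+\tau P_1(t)\,\bigr]\in\PP^{n-1}
\]
is an immersion at the origin, because $\overline{Q(0)},\overline{Q'(0)},\overline{P'(0)}$ are independent. Its image is a smooth formal surface through $y$. Setting $\tau=t\lambda_i(t)$, we see that this surface contains every branch of $C_1$ at $y$. Since $\widehat{\OO}_{C_1,y}$ is reduced, its embedding dimension is at most two. This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:smooth}
Let $C\subset\PP^n$, $n\ge4$, be a smooth connected curve. Assume that $C$ is degenerate, or that there is no cone or tangent surface whose general ruling meets $C$ in at least $n$ distinct points. Then $C$ is the support of an ACM curve in $\PP^n$.
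\end{theorem}

\begin{proof}
If $C$ is degenerate, apply Theorem \ref{thm:hyperplane}. Otherwise $C$ has a good point by Lemma \ref{lem:developable}, and Theorem \ref{thm:good} applies.
\end{proof}

Families of multisecant lines of any order are allowed, as long as they are not developable. In a multiprojective space the exception never arises.

\begin{corollary}\label{cor:segre}
Let $V=\PP^{a_1}\times\dots\times\PP^{a_r}\subset\PP^n$ be a Segre variety with $r\ge2$ and all $a_i\ge1$, other than $\PP^1\times\PP^1$. Then every smooth connected curve $C\subset V$ is set-theoretically ACM in $\PP^n$.
\end{corollary}

\begin{proof}
Here $n\ge5$, and we may assume that $C$ is nondegenerate. Consider an irreducible one-dimensional family of lines meeting $C$ in at least three points. These lines lie in $V$, because $V$ is cut out by quadrics. A line in $V$ is constant in all factors but one. So the family is locally spanned by vectors
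\[
P=\alpha(t)\otimes\omega(t),\qquad Q=\beta(t)\otimes\omega(t),
\]
where $\alpha,\beta$ are independent vectors in one factor and $\omega$ lies in the tensor product of the others.

If $[\omega]$ were constant, infinitely many points of $C$ would lie in a proper linear subspace. So $\omega$ and $\omega'$ are independent for general $t$, and then so are $P,Q,P',Q'$. Hence the family is not developable, and Theorem \ref{thm:smooth} applies.
\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:criterion} and \ref{thm:good} are valid in any characteristic. The assumption $n\ge4$ is needed in Step 1 of Theorem \ref{thm:good}. For $n=3$ the second projection maps $C_1$ onto $\PP^1$, so the conductor is zero unless $C_1$ is a line. Our method does not decide whether every smooth connected curve in $\PP^3$ is set-theoretically ACM in $\PP^3$.
\end{remark}

The exception in Theorem \ref{thm:smooth} enters only through the choice of $\gamma$ in \eqref{eq:gamma}, and we have no reason to think that it is a real obstruction. We therefore propose the following.

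\begin{conjecture}
For $n\ge4$, a reduced curve in $\PP^n$ is set-theoretically ACM if and only if it is connected.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, {\em Geometry of algebraic curves, Vol. I}, Springer, 1985.

\bibitem{BE} A. F. Boix and M. Eghbali, {\em Vanishing of local cohomology and set-theoretically Cohen-Macaulay ideals}, arXiv:1806.04405.

\bibitem{BH} W. Bruns and J. Herzog, {\em Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem{FM} G. Favacchio and J. Migliore, {\em Multiprojective spaces and the arithmetically Cohen-Macaulay property}, arXiv:1707.07417.

\bibitem{Fe} D. Ferrand, {\em Set-theoretical complete intersections in characteristic $p>0$}, in: Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979, 82--89.

\bibitem{GH} P. Griffiths and J. Harris, {\em Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. (4) 12 (1979), 355--452.

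\bibitem{H62} R. Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem{H79} R. Hartshorne, {\em Complete intersections in characteristic $p>0$}, Amer. J. Math. 101 (1979), 380--383.

\bibitem{HP} R. Hartshorne and C. Polini, {\em Quasi-cyclic modules and coregular sequences}, arXiv:1907.05472.

\bibitem{Ka} H. Kaji, {\em On the tangentially degenerate curves}, J. London Math. Soc. (2) 33 (1986), 430--440.

\bibitem{Kn} M. Kneser, {\em \"Uber die Darstellung algebraischer Raumkurven als Durchschnitte von Fl\"achen}, Arch. Math. 11 (1960), 157--158.

\bibitem{SW} A. K. Singh and U. Walther, {\em On the arithmetic rank of certain Segre products}, arXiv:math/0410535.

\bibitem{V} M. Varbaro, {\em Cohomological and projective dimensions}, arXiv:1204.3280.

\end{thebibliography}

\end{document}
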